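\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\en}{\mathsf e}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Local Energy Decay for Damped Wave Operators without Slow Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove integrated local energy decay (ILED) for damped wave operators on asymptotically flat spacetimes whose dependence on time is not small. Under geometric control, the metric may vary arbitrarily where the damping is strong, and every metric in our class is stabilized by some compactly supported damping. We also give a necessary and sufficient condition for the high frequency estimate. Two examples show that geometric control alone is not enough, however strong the damping.
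\end{abstract}
\maketitle

\section{Introduction}

Waves in an absorbing medium that changes in time are modeled by equations such as
\[
\pa_t^2u-\pa_i\big(g^{ij}(t,x)\pa_ju\big)+a\,\pa_tu=0,\qquad a\ge0 .
\]
The energy of a solution obeys
\[
\frac d{dt}\int (\pa_tu)^2+g^{ij}\pa_iu\,\pa_ju\,dx=-2\int a(\pa_tu)^2dx+\int\pa_tg^{ij}\,\pa_iu\,\pa_ju\,dx .
\]
The first term on the right is the loss due to friction. The second is the work done by the medium, and it has no sign.

For a time-independent metric the second term is absent. On a compact manifold the energy then decays exponentially under the geometric control condition (GCC) \cite{RT,BLR}, and the rate at high frequency is governed by averages of $a$ along geodesics \cite{Leb}. See \cite{Kl} for time-dependent $a$.

On $\R^3$, with damping that decays at infinity, one looks instead for integrated local energy decay (ILED), which goes back to Morawetz \cite{Mor}. It is known for small perturbations of Minkowski space \cite{MT}, and for nontrapping, slowly varying metrics by the work of Metcalfe, Sterbenz and Tataru \cite{MST}. For stationary metrics with damped trapping, local energy decay is due to Bouclet and Royer \cite{BR} and Kofroth \cite{Kof}. Kleinhenz and McNulty \cite{KM} allow the damping, but not the metric, to depend on time.

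The closest work to ours is that of Arsenault and Tohaneanu \cite{AT}. For time-independent, compactly supported damping satisfying the GCC, their main theorem asserts a two point high frequency estimate for general metrics, and ILED when $\pa_tg$ is small everywhere. They ask how far this smallness can be relaxed, and whether it can be dropped.

Theorems~\ref{main} and~\ref{counter} address both questions. Smallness is not needed where the damping is strong. For a suitable compactly supported damping it is not needed anywhere. On the other hand, it cannot be dropped for a general damping satisfying the GCC, even after multiplying that damping by a large constant. We also determine exactly when the high frequency estimate holds: along trapped rays, the damping must exceed the growth of the frequency. This leads to a correction of \cite{AT}, since the two point estimate stated there is false under the GCC alone.

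\section{Preliminaries and Setup}

\subsection{The Damped Wave Operator}
We consider
\[
P=\Box_g+iaD_t=-\pa_\alpha g^{\alpha\beta}\pa_\beta+a\pa_t
\]
on $\R^{1+3}$, with smooth real coefficients $g^{\alpha\beta}(t,x)=g^{\beta\alpha}(t,x)$ and $a(t,x)\ge0$. Greek indices run over $0,\dots,3$, Latin ones over $1,2,3$, and $\pa=(\pa_t,\nabla)$. The letter $g$ refers to the matrix $(g^{\alpha\beta})$. The time slices are uniformly spacelike and $\pa_t$ is uniformly timelike, which we express as
\begin{equation}\label{ell}
-g^{00}\ge c_*,\qquad g^{ij}\xi_i\xi_j\ge c_*|\xi|^2,\qquad c_*>0 .
\end{equation}
The energy $E[u](t)=\int -g^{00}(\pa_tu)^2+g^{ij}\pa_iu\,\pa_ju\,dx$ satisfies
\begin{equation}\label{energy}
\frac d{dt}E[u]=\int 2\pa_tu\,Pu-2a(\pa_tu)^2+\pa_tg^{\alpha\beta}\pa_\alpha u\,\pa_\beta u\,dx .
\end{equation}

\subsection{Local Energy Norms}
Let $B_\rho=\{|x|\le\rho\}$ and $A_j=\{2^j\le\la x\ra<2^{j+1}\}$ for $j\ge0$. Norms are taken over a time interval, which is $[0,T]$ unless we say otherwise, and $\|u\|_U$ stands for $\|u\|_{L^2([0,T]\times U)}$. Set
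\begin{gather*}
\|u\|_{LE}=\sup_j2^{-j/2}\|u\|_{A_j},\qquad \|f\|_{LE^*}=\sum_j2^{j/2}\|f\|_{A_j},\\
\|u\|_{LE^1}=\|\pa u\|_{LE}+\|\la x\ra^{-1}u\|_{LE},\qquad \|u\|_X=\|u\|_{LE^1}+\|\pa u\|_{L^\infty L^2}.
\end{gather*}
We say that \emph{ILED holds} if
\begin{equation}\label{ILED}
\|u\|_X\lesssim\|\pa u(0)\|_{L^2}+\|Pu\|_{LE^*+L^1L^2}
\end{equation}
for all $u$ with data $u[0]=(u,\pa_tu)(0)\in\dot H^1\times L^2$. Here and in \eqref{HF} below, the estimate is required on all translates of $[0,T]$ as well, with a constant independent of the interval. Our hypotheses are invariant under time translation, so it is enough to give the proofs on $[0,T]$.

\subsection{Asymptotically Flat Metrics}
Let $m$ be the Minkowski metric. We assume that, for a summable sequence $(c_j)$,
\begin{equation}\label{AF}
\sum_{n\le2}\la x\ra^{n}|\pa^n(g-m)|+\sum_{n\le1}\la x\ra^{1+n}|\pa^na|\le c_j\quad\text{on }\R\times A_j .
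\end{equation}
Fix $R_0\ge8$ so that $\sum_{2^j\ge R_0/4}c_j\le\mathbf c$, where $\mathbf c$ is a small absolute constant. We call $c_*$, $(c_j)$ and $R_0$ the \emph{structure constants}. Put
\[
\bar c(R)=\sum_jc_j\min(1,2^j/R),\qquad 
\eta_K(g)=\sum_j2^j\sup_{\R\times(A_j\setminus K)}|\pa_tg| .
\]
Then $\bar c(R)\to0$ as $R\to\infty$. The quantity $\eta_K(g)$ measures the time variation of $g$ outside a compact set $K\subset\R^3$. We write $\eta(g)$ when $K=\emptyset$. Since $\eta(g)\le\sum_j\min(c_j,2^j\|\pa_tg\|_{L^\infty})$, it is small whenever $\|\pa_tg\|_{L^\infty}$ is.

Finally, let $\chi$ be a smooth non-increasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi_{<R}=\chi(|x|/R)$ and $\chi_{>R}=1-\chi_{<R}$.

\subsection{Geometric Control and Net Damping}
Let $\zeta=(\tau,\xi)$, $p=g^{\alpha\beta}\zeta_\alpha\zeta_\beta$ and $\Sigma=\{p=0,\ \zeta\neq0\}$. A \emph{ray} is a null bicharacteristic parametrized by $t$, that is, an integral curve in $\Sigma$ of $V=H_p/\pa_\tau p$. Define
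\begin{equation}\label{k}
\en=-g^{00}\tau^2+g^{ij}\xi_i\xi_j,\qquad k=\frac{2a\tau^2-\pa_tp}{\en}.
\end{equation}
On $\Sigma$ we have $\en=-\tau\pa_\tau p$, and therefore $V\log|\tau|=\pa_tp/\en$. Thus $k$ is the rate of damping minus the rate of growth of the frequency.

\begin{assumption}[Geometric control]\label{GCC}
There are $L,\delta>0$ such that $\int_Ia\,dt\ge\delta$ along every ray that stays in $B_{R_0}$ during a time interval $I$ of length $L$.
\end{assumption}

\begin{assumption}[Net damping]\label{NDC}
There are $L,\delta>0$ such that $\int_Ik\,dt\ge\delta$ along every ray that stays in $B_{R_0}$ during a time interval $I$ of length $L$.
\end{assumption}

Assumption~\ref{GCC} is the condition of \cite{AT}, written for the half-wave flow. The two assumptions are equivalent when $g$ is stationary. Unless indicated otherwise, implicit constants depend only on the structure constants, $L$ and $\delta$.

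\subsection{The Main Result}

\begin{theorem}\label{main}
Let $P$ satisfy \eqref{ell} and \eqref{AF}.
\begin{enumerate}[label=(\roman*)]
\item The high frequency estimate
\begin{equation}\label{HF}
\|u\|_X\lesssim\|\pa u(0)\|_{L^2}+\|u\|_{B_{2R_0}}+\|Pu\|_{LE^*+L^1L^2}
\end{equation}
holds if and only if Assumption~\ref{NDC} does.

\item Under Assumption~\ref{GCC} there is $\eta_0>0$, depending only on the structure constants, $L$ and $\delta$, such that ILED holds if $\eta(g)\le\eta_0$. The damping need not vary slowly.

\item Suppose that Assumption~\ref{GCC} holds with $a=a_0(x)\in C_c^\infty(\R^3)$, and let $K\subset\{a_0>0\}$ be compact. There is $\gamma_0$, depending only on the structure constants, $L$, $\delta$, $a_0$ and $K$, such that ILED holds for $\Box_g+i\gamma a_0D_t$ whenever
\[
\gamma\ge\gamma_0\qquad\text{and}\qquad\eta_K(g)\le\gamma^{-2}.
\]
No smallness of $\pa_tg$ is required on $K$.

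\item With no further assumption on $g$, ILED holds for the damping $a=\gamma\la x\ra^{-1}\chi_{<R}$, provided that $\gamma\ge\gamma_0(g)$ and $R\ge R(g,\gamma)$.
\end{enumerate}
\end{theorem}

The constants in (iii) and (iv) depend on $\gamma$, and in (iv) also on $R$. Part (i) has no energy at time $T$ on the right. It characterizes the operators for which the high frequency estimates of \cite{MST,Kof,KM} remain true. Part (ii) contains the ILED statement of \cite{AT}, and extends that of \cite{KM} to non-stationary metrics. Parts (iii) and (iv) allow large time dependence. The next result shows what cannot be improved.

\begin{theorem}\label{counter}
\begin{enumerate}[label=(\alph*)]
\item There are a time-periodic metric, flat outside $B_2$, and a damping $a\in C_c^\infty(\R^3)$ satisfying Assumption~\ref{GCC}, for which no estimate
\begin{equation}\label{2pt}
\|u\|_{LE^1}\le C\big(\|\pa u(0)\|_{L^2}+\|\pa u(T)\|_{L^2}+\|u\|_{L^2L^2}+\|Pu\|_{LE^*+L^1L^2}\big)
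\end{equation}
holds with $C$ independent of $T$. In particular ILED fails.

\item There are $0\le a_0\in C_c^\infty(\R^3)$ and nontrapping time-periodic metrics $g_\epsilon$, flat outside $B_1$ and with $\|g_\epsilon-m\|_{C^2}=O(\epsilon)$, with the following property. For every small $\epsilon>0$ and all $\gamma\ge\gamma(\epsilon)$, the equation $(\Box_{g_\epsilon}+i\gamma a_0D_t)u=0$ has a finite energy solution whose energy grows exponentially.
\end{enumerate}
\end{theorem}

Part (a) contradicts part (i) of the main theorem of \cite{AT}. The argument in \cite[Section 3.1]{AT} makes the damping large by a dilation, but the dilation multiplies $\pa_tg$ by the same factor and leaves $\int k\,dt$ unchanged. Part (b) shows that \eqref{HF} does not imply ILED. It also shows that the bound on $\eta_K(g)$ in Theorem~\ref{main}(iii) must tend to zero as $\gamma\to\infty$. We do not claim that the rate $\gamma^{-2}$ is optimal.

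\section{Exterior Estimates}

Let $\tilde P$ be the operator with coefficients $\tilde g=m+\chi_{>R_0/2}(g-m)$ and $\chi_{>R_0/2}\,a$. It agrees with $P$ for $|x|\ge R_0$. Both $\tilde P$ and its adjoint are small asymptotically flat perturbations of $\Box=\pa_t^2-\Delta$ in the sense of \cite{MST}, so the following applies.

\begin{theorem}[{\cite{MT}; see \cite[Section 1.2]{MST}}]\label{small}
The estimate \eqref{ILED} holds for $\tilde P$ and $\tilde P^*$, forward and backward in time, with an absolute constant.
\end{theorem}

Let $\C$ be the class of smooth real functions on $(-\infty,T]\times\R^3$ with compact support in $[0,T]\times\R^3$. We first record a dual form of Theorem~\ref{small}.

\begin{lemma}\label{dual}
Let $\rho\ge R_0$, let $w,h,G^\alpha\in\C$, and suppose that $Pw=h+\pa_\alpha G^\alpha$ for $|x|>\rho$. Then, with an absolute constant,
\[
\|\1_{|x|>\rho}w\|_{LE}\lesssim\rho^{-1/2}\|w\|_{B_{2\rho}}+\|\1_{|x|>\rho}\la x\ra h\|_{LE^*}+\|\1_{|x|>\rho}G\|_{LE^*}.
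\]
\end{lemma}

\begin{proof}
With $\psi=\chi_{>\rho}$ we have $\tilde P(\psi w)=h_1+\pa_\alpha G_1^\alpha$, where
\[
h_1=\psi h-G^j\pa_j\psi+\pa_\alpha(g^{\alpha j}\pa_j\psi)w,\qquad G_1^\alpha=\psi G^\alpha-2g^{\alpha j}\pa_j\psi\,w .
\]
Given a test function $\varphi$, solve $\tilde P^*y=\varphi$ with $y[T]=0$. By Theorem~\ref{small},
\[
|\la\psi w,\varphi\ra|=|\la h_1,y\ra-\la G_1^\alpha,\pa_\alpha y\ra|\lesssim\big(\|\la x\ra h_1\|_{LE^*}+\|G_1\|_{LE^*}\big)\|\varphi\|_{LE^*},
\]
and the lemma follows by duality.
\end{proof}

A \emph{forward solution} is a function $u\in\C$ such that $f=Pu$ is supported in $|x|\le3R_0$. For such $u$ we write
\[
N=\|u\|_X,\qquad F=\|f\|_{LE^*}\approx\|f\|_{L^2L^2}.
\]

\begin{lemma}\label{reduce}
Forward solutions satisfy
\begin{gather}
N\lesssim\|\pa u\|_{B_{2R_0}}+\|u\|_{B_{2R_0}}+F,\label{r1}\\
\|u\|_{LE}\lesssim\|u\|_{B_{2R_0}}+F\lesssim\|\pa u\|_{LE}+F.\label{r2}
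\end{gather}
Moreover, each of \eqref{ILED} and \eqref{HF} holds in general if it holds for forward solutions.
\end{lemma}

\begin{proof}
For \eqref{r1}, apply Theorem~\ref{small} to $\chi_{>R_0}u$. The energy of $\chi_{<R_0}u$ at time $t$ is bounded by applying the energy inequality on $[s,t]$ and averaging over $s\in[t-1,t]$. The first bound in \eqref{r2} is Lemma~\ref{dual}. Hardy's inequality for $\chi_{<R}u$ gives
\[
\|u\|_{B_{2R_0}}\lesssim R^{1/2}\|\pa u\|_{LE}+R^{-1/2}\|u\|_{LE},
\]
and the second bound follows by taking $R$ large.

For the last claim we use the parametrix of \cite[Section 4]{MST} and \cite{AT}. Let $Pu=f$ be general, and let $F_0$ be the right side of \eqref{ILED}. Solve $\tilde Pv_\infty=f$ with $v_\infty[0]=u[0]$. For a small $\ell>0$ and $n\ge0$, solve
\[
Pv_n=\1_{[n\ell,(n+1)\ell)}(t)\chi_{<R_0}f,
\]
with $v_0[0]=\chi_{<R_0}u[0]$ and $v_n[0]=0$ for $n\ge1$. Put $\vartheta_n=\chi(t/\ell-n)$ and $v=\chi_{>R_0}v_\infty+\sum_n\vartheta_nv_n$. Then $v[0]=u[0]$ and
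\[
P(u-v)=-[P,\chi_{>R_0}]v_\infty-\sum_n[P,\vartheta_n]v_n .
\]
The function $\vartheta_nv_n$ is supported in $[n\ell,(n+2)\ell]\times B_{5R_0/2}$ if $\ell$ is small. Its energy is controlled by its own data and source, and the norms of these sources are square summable in $n$. Together with Theorem~\ref{small}, this gives $\|v\|_X+\|P(u-v)\|_{L^2L^2}\lesssim F_0$. Finally, $u-v$ is a limit in $X$ of forward solutions, as one sees by smoothing its source.
\end{proof}

The next lemma says that forward solutions carry little incoming radiation. The multiplier is of the type used in the $r^p$ method \cite{DR}.

\begin{lemma}\label{incoming}
For $R\ge R_0$ and forward solutions $u$,
\[
R^{-1}\|(\pa_t+\pa_r)u\|^2_{B_{2R}\setminus B_R}\lesssim\bar c(R)N^2+FN+\|u\|^2_{B_{2R}} .
\]
\end{lemma}

\begin{proof}
Let $h=r^2/(r^2+R^2)$, $\pa_+=\pa_t+\pa_r$, $y=ru$ and $Zu=h(\pa_+u+u/r)$. In polar coordinates $(r,\omega)$,
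\begin{align*}
2\iint\Box u\,Zu\,dx\,dt={}&\int_{t=T}h\big((\pa_+y)^2+r^{-2}|\nabla_\omega y|^2\big)\,dr\,d\omega\\
&+\iint h'(\pa_+y)^2-(h/r^2)'|\nabla_\omega y|^2\,dr\,d\omega\,dt .
\end{align*}
All the terms are nonnegative, and $h'\gtrsim R^{-1}$ on $[R,2R]$.

Also $|\iint fZu|\lesssim FN$. In $\iint(P-\Box)u\,Zu$ we integrate by parts to remove the second derivatives of $u$, using
\[
h+\la x\ra(|h'|+h/r)+\la x\ra^2|(h/r)'|\lesssim\min(1,\la x\ra/R).
\]
On $A_j$ the resulting integrand is bounded by a multiple of $c_j2^{-j}\min(1,2^j/R)(|\pa u|^2+\la x\ra^{-2}u^2)$. At $t=T$ it has the same bound without the factor $2^{-j}$. By Hardy's inequality, the total is $O(\bar c(R)N^2)$.
\end{proof}

\section{High Frequency Analysis}

In this section we prove Theorem~\ref{main}(i). The steps are as follows.
\begin{description}
\item[Section \ref{s:flow}] We show that the exterior region changes the energy carried by a ray only by a bounded factor.
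\item[Section \ref{s:comm}] We turn an inequality along rays into an estimate for solutions, using only the derivatives controlled by \eqref{AF}.
\item[Section \ref{s:symbol}] We construct a nonnegative escape function. Its sign is what removes the energy at time $T$.
\item[Section \ref{s:nec}] We prove necessity using Gaussian beams.
\end{description}

\subsection{Results on the Hamilton Flow}\label{s:flow}
By \eqref{ell}, $\Sigma$ consists of a sheet $\tau=-b(t,x,\xi)$, with $b\approx|\xi|$, and its image under $\zeta\mapsto-\zeta$. On the first sheet the rays solve $\dot x=\nabla_\xi b$, $\dot\xi=-\nabla_xb$. By homogeneity, $V$ and $k$ descend to $\mathcal M=\R^4\times\mathbb S^2$, where they are bounded in $C^1$. Let $\Phi_s$ be the flow of $V$ on $\mathcal M$, and set
\[
\mu_s=\exp\Big(-\int_0^sk\circ\Phi_{s'}\,ds'\Big).
\]

\begin{lemma}\label{flow}
Let $\rho\ge R_0$. The times at which a ray lies in $B_\rho$ form an interval, and the ray spends a total time $O(\rho)$ in $B_\rho\setminus B_{R_0}$. Assumptions~\ref{GCC} and~\ref{NDC} persist, with new constants, when $R_0$ is increased. Under Assumption~\ref{NDC},
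\begin{equation}\label{mu}
\mu_s(w)\le Ce^{-c\,\ell_s(w)},\qquad s\ge0,
\end{equation}
where $c>0$ and $\ell_s(w)$ is the time spent in $B_{R_0}$ by $\Phi_{[0,s]}(w)$.
\end{lemma}

\begin{proof}
For $|x|\ge R_0$ we have $\dot x=\xi/|\xi|+O(\mathbf c)$ and $\ddot x=O(\mathbf c/|x|)$, so $\frac{d^2}{dt^2}|x|^2\ge1$. Hence $|x|$ has no local maximum there, which proves the first claim. The ray is outside $B_{R_0}$ on at most two time intervals, and convexity on each of them proves the second.

A segment of length $L'$ in $B_\rho$ therefore stays in $B_{R_0}$ on a subinterval of length $L'-O(\rho)$. Since $a$ and $k$ are bounded, taking $L'$ large gives the third claim.

Finally, $|k|\lesssim c_j2^{-j}$ on $A_j$, so the integral of $|k|$ over the part of a ray outside $B_{R_0}$ is $O(\sum c_j)$. Dividing the remaining part into pieces of length $L$ gives \eqref{mu}.
\end{proof}

\subsection{The Positive Commutator Method}\label{s:comm}

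\begin{lemma}\label{comm}
Let $R\ge R_0$. Let $\omega$ be a smooth real function on $\mathcal M$ and $\sigma=\sigma^{\alpha\beta}(t,x)\zeta_\alpha\zeta_\beta$ a real quadratic form. Suppose that $\omega$ and $\sigma^{\alpha\beta}$ are bounded in $C^1$, that they are supported in $\{t\le T-2,\ |x|\le2R\}$, and that
\[
(V-k)\omega\le-\sigma/\en\quad\text{on }\mathcal M .
\]
Then for every $\theta>0$ and every forward solution,
\[
\iint\sigma^{\alpha\beta}\pa_\alpha u\,\pa_\beta u\le\theta\|\pa u\|_{B_{3R}}^2+C\big(\|u\|^2_{B_{3R}}+F^2\big),
\]
where $C$ depends only on $\theta$, $R$, the $C^1$ bounds and the structure constants.
\end{lemma}

\begin{proof}
Regularize $\omega$ at a small scale $h$, by convolution in $(t,x)$ and averaging over small rotations of $\mathbb S^2$. This gives $\omega_h$ with all derivatives bounded. Since $V$, $k$, $\omega$ and $\sigma/\en$ are bounded in $C^1$, we have $(V-k)\omega_h\le-\sigma/\en+O(h)$.

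Extend $\tau\omega_h$ from the first sheet of $\Sigma$ to a real odd symbol $q$, homogeneous of degree one. For example, multiply $\tau\omega_h(t,x,-(\operatorname{sgn}\tau)\xi/|\xi|)$ by a cutoff to $|\tau|\approx|\xi|$. Using $H_p\tau=-\pa_tp$ and $\tau\pa_\tau p=-\en$, we find for small $h$ that
\[
H_pq+2a\tau q=-\en(V-k)\omega_h\ge\sigma-\theta|\zeta|^2\quad\text{on }\Sigma .
\]
For $|\zeta|=1$ the distance from $\zeta$ to $\Sigma$ is $O(|p|)$. Hence, for $M$ large,
\begin{equation}\label{symbol}
H_pq+2a\tau q+Mp^2|\zeta|^{-2}\ge\sigma-2\theta|\zeta|^2\quad\text{for all }\zeta\ne0 .
\end{equation}
From now on $q$ and $M$ are fixed. Let $g',a',\sigma'$ be mollifications of $g,a,\sigma$ at a scale $h'$, and let $P'$ be the corresponding operator. Then
\[
\|g-g'\|_{C^1}+\|a-a'\|_{L^\infty}+\|\sigma-\sigma'\|_{L^\infty}\lesssim h' .
\]
For small $h'$, \eqref{symbol} holds for the primed coefficients with $3\theta$ in place of $2\theta$. All the symbols involved now have uniformly bounded derivatives in $(t,x)$.

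Let $Q$ be the Weyl quantization of $q$, truncated near $\zeta=0$. The symbol calculus and G\aa rding's inequality give, for real $w\in C_c^\infty(\R^4)$,
\begin{equation}\label{garding}
\iint\sigma'^{\alpha\beta}\pa_\alpha w\,\pa_\beta w\le2\Im\la P'w,Qw\ra+M\|\Box_{g'}w\|^2_{H^{-1}}+4\theta\|w\|^2_{H^1}+C\|w\|_{L^2}^2 .
\end{equation}

We now remove the primes. With $d=g-g'$ we have $\|\Box_dw\|_{H^{-1}}\lesssim h'\|w\|_{H^1}$ and
\[
2\Im\la\Box_dw,Qw\ra=2\Im\la d^{\alpha\beta}D_\beta w,[D_\alpha,Q]w\ra-i\la[Q,d^{\alpha\beta}]D_\beta w,D_\alpha w\ra .
\]
The Calder\'on--Coifman--Meyer estimate states that $\|[Q,d]\|_{L^2\to L^2}\lesssim_Q\|d\|_{C^1}$ for $Q\in OPS^1_{1,0}$; see \cite{CM} or \cite[Section 3.6]{Tay}. So the last display is $O(h'\|w\|_{H^1}^2)$, with a constant independent of $h'$. The same is true of the terms containing $a-a'$ and $\sigma-\sigma'$. For small $h'$, therefore, \eqref{garding} holds without primes, with $2M$ and $5\theta$ in place of $M$ and $4\theta$.

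Take $w=\psi u$, where $\psi=1$ on $\{t\le T-1,\ |x|\le2R+1\}$ and $\psi$ is supported in $\{t<T,\ |x|<3R\}$. Then $\|\Box_gw\|_{H^{-1}}\lesssim F+\|u\|_{B_{3R}}$ and $|\la\psi f,Qw\ra|\lesssim F\|w\|_{H^1}$. Moreover $Q[P,\psi]$ is smoothing, because $q$ vanishes near $\supp\pa\psi$. The lemma follows by Cauchy--Schwarz, after renaming $\theta$.
\end{proof}

\subsection{Symbol Construction and Sufficiency}\label{s:symbol}
Suppose that Assumption~\ref{NDC} holds. Let $\chi_0=\chi_{<2R_0}$ and $R\ge8R_0$, and define
\[
\omega_0=\int_0^\Lambda\mu_s\,\chi_0\circ\Phi_s\,ds .
\]
By Lemma~\ref{flow}, $0\le\omega_0\le C_0$ with $C_0$ independent of $\Lambda$. The $C^1$ norm of $\omega_0$ is bounded in terms of $\Lambda$. Differentiating the identity $\mu_h\,\omega_0\circ\Phi_h=\int_h^{\Lambda+h}\mu_s\,\chi_0\circ\Phi_s\,ds$ at $h=0$ gives
\[
(V-k)\omega_0=-\chi_0+\mu_\Lambda\,\chi_0\circ\Phi_\Lambda .
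\]
A ray that starts in $B_{2R}$ and lies in $B_{4R_0}$ after time $\Lambda$ has spent time at least $\Lambda-O(R)$ in $B_{R_0}$. By \eqref{mu} we can choose $\Lambda=\Lambda(R)$ so that the last term is at most $R^{-2}$ on $B_{2R}$.

Let $\vartheta(t)=\chi(t-T+4)$ and $\omega=\vartheta\chi_{<R}\,\omega_0$. The derivative of $\vartheta$ contributes with a favorable sign, since $\omega_0\ge0$. The derivative $V\chi_{<R}$ is positive only where $\dot r<0$. There $\xi_r:=\xi\cdot x/|x|\le O(\mathbf c)|\xi|$ and $\tau=-(1+O(\mathbf c))|\xi|$, so $(\tau+\xi_r)^2\gtrsim\en$. Hence the hypothesis of Lemma~\ref{comm} holds with
\[
\sigma=\vartheta\Big(\chi_0\,\en-R^{-2}\chi_{<R}\,\en-C|\nabla\chi_{<R}|(\tau+\xi_r)^2\Big),
\]
where $C$ is independent of $R$. For a forward solution, Lemmas~\ref{comm} and~\ref{incoming} give
\[
\|\pa u\|^2_{L^2([0,T-3]\times B_{2R_0})}\lesssim\big(R^{-1}+\bar c(R)+\theta R\big)N^2+FN+C_{R,\theta}\big(\|u\|^2_{B_{3R}}+F^2\big).
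\]
By \eqref{r1} on $[0,T-3]$ and the energy inequality on $[T-3,T]$, we may replace the left side by $N^2$. Choose $R$ large and then $\theta$ small, and bound $\|u\|_{B_{3R}}$ using the first inequality in \eqref{r2}. We obtain $N\lesssim\|u\|_{B_{2R_0}}+F$, and Lemma~\ref{reduce} yields \eqref{HF}.

\subsection{Necessity}\label{s:nec}
Given a ray on a compact interval $[t_0,t_1]$, the construction of Ralston \cite{Ral} provides Gaussian beams
\[
u_\lambda=\lambda^{-1/4}e^{i\lambda\varphi}\big(\alpha_0+\dots+\lambda^{-n}\alpha_n\big),
\]
supported in a thin tube around it, with $\|Pu_\lambda\|_{L^2L^2}\to0$ as $\lambda\to\infty$. Here $d\varphi=\zeta(t)$ and $\alpha_0\neq0$ on the ray, and $\Im\varphi\approx|x-x(t)|^2$.

Thus $\|u_\lambda\|_{L^2L^2}\to0$, while $E[u_\lambda](t)$ converges uniformly to a positive function $E(t)$. The energy concentrates on the ray, so passing to the limit in \eqref{energy} gives $E'=-kE$ (compare \cite{Sb}). After normalization,
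\begin{equation}\label{beam}
E[u_\lambda](t)\to\mu(t_0,t):=\exp\Big(-\int_{t_0}^tk\Big).
\end{equation}

Suppose that \eqref{HF} holds and that the ray stays in $B_{R_0}$. Applying \eqref{HF} to beams on $[s,t_1]$ gives
\[
\mu(s,t_1)+\int_s^{t_1}\mu(s,t)\,dt\le C,\qquad t_0\le s\le t_1 .
\]
It follows that
\[
(t_1-t_0)\,\mu(t_0,t_1)=\int_{t_0}^{t_1}\mu(t_0,t)\,\mu(t,t_1)\,dt\le C^2 .
\]
Hence Assumption~\ref{NDC} holds with $L=2C^2$ and $\delta=\log2$. This completes the proof of Theorem~\ref{main}(i).

\section{Local Energy Decay}

For $u\in\C$ let $\D^2=\|\pa u\|^2_{L^\infty L^2}+\|\sqrt a\,\pa_tu\|^2_{L^2L^2}$. By \eqref{energy},
\begin{equation}\label{D}
\D^2\lesssim\iint|\pa_tg||\pa u|^2+\|Pu\|_{LE^*}\|\pa u\|_{LE},
\end{equation}
with a constant independent of $a$. In each of the remaining parts of Theorem~\ref{main} we bound $u$ in terms of $\D$, and then show that the first term on the right of \eqref{D} can be absorbed.

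\subsection{Low and Medium Frequencies}
We use the low and medium frequency estimates of \cite[Theorems 6.1 and 5.4]{MST}, in the frequency localized form in which they are applied in \cite{Kof,KM,AT}. The zero resolvent hypothesis of \cite{MST} holds for $\Box_g$ because of \eqref{ell}.

\begin{theorem}[\cite{MST}]\label{MSTthm}
Let $g$ satisfy \eqref{ell} and \eqref{AF}. There is $\tau_0\in(0,1)$ such that, for every $\tau_1\ge1$,
\[
\|w\|_{LE^1(\R)}\lesssim_{\tau_1}\|\Box_gw\|_{LE^*(\R)}
\]
for all $w\in\mathcal S(\R^4)$ whose Fourier transform in $t$ is supported either in $\{|\tau|\le2\tau_0\}$ or in $\{\tau_0\le|\tau|\le2\tau_1\}$. The constants depend only on the structure constants and $\tau_1$.
\end{theorem}

\begin{lemma}\label{bounded}
Given $\rho,\theta>0$, there are $\eta_0>0$ and $C$ such that, if $\eta(g)\le\eta_0$, then
\[
\|w\|_{B_\rho}\le\theta\|w\|_X+C\big(\|\pa w(T)\|_{L^2}+\|\Box_gw\|_{LE^*}\big),\qquad w\in\C .
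\]
\end{lemma}

\begin{proof}
We first extend $w$ beyond time $T$. Solve $\Box_gv_0=0$ with $v_0[T]=\chi_{<R_0}w[T]$, and $\Box_{\tilde g}v_\infty=0$ with $v_\infty[T]=w[T]$. Choose $T'\ge1$ so that $w[T]$ is supported in $B_{T'}$. For $t\ge T$ put
\[
w=\chi(t-T)v_0+\chi\big((t-T)/T'\big)\chi_{>R_0}v_\infty .
\]
The commutator of $\Box_g$ with the second time cutoff produces a term of size $T'^{-1}(|\pa v_\infty|+\la x\ra^{-1}|v_\infty|)$, supported where $t-T\approx T'$ and $|x|\lesssim T'$. Its $LE^*$ norm is $O(\|\pa v_\infty\|_{L^\infty L^2})$. The other errors are supported in a fixed ball. So, by Theorem~\ref{small} and the energy inequality,
\[
\|w\|_{LE^1[T,\infty)}+\|\Box_gw\|_{LE^*[T,\infty)}\lesssim\|\pa w(T)\|_{L^2}.
\]
The extension is a compactly supported $H^2$ function. By density it suffices to prove, with all norms now taken over $t\in\R$, that
\begin{equation}\label{global}
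\|w\|_{B_\rho}\le\theta\|w\|_{LE^1}+C\|\Box_gw\|_{LE^*},\qquad w\in C_c^\infty(\R^4).
\end{equation}

Write $\chi(|D_t|/\tau_1)=Q_1+Q_2$, where $Q_1=\chi(|D_t|/\tau_0)$. By Plancherel's theorem, $\|w-Q_1w-Q_2w\|_{B_\rho}\lesssim_\rho\tau_1^{-1}\|w\|_{LE^1}$, and we fix $\tau_1$ large. Theorem~\ref{MSTthm} applies to $Q_1w$ and $Q_2w$. So \eqref{global} follows once we show that, for $Q=Q_1,Q_2$,
\begin{equation}\label{commQ}
\|[\Box_g,Q]w\|_{LE^*}\le o(1)\big(\|w\|_{LE^1}+\|\Box_gw\|_{LE^*}\big)\quad\text{as }\eta=\eta(g)\to0 .
\end{equation}
This is a version of \cite[Proposition 7.2]{MST}. We prove it under our hypotheses.

We have $[\Box_g,Q]=-[\pa_\alpha g^{\alpha\beta},Q]\pa_\beta-[g^{\alpha\beta},Q]\pa_\alpha\pa_\beta$, where $\pa_\alpha g^{\alpha\beta}$ is understood as a function. The operator $Q$ is convolution in $t$ with a Schwartz function. Landau's inequality $\|\pa y\|_{L^\infty}^2\lesssim\|y\|_{L^\infty}\|\pa^2y\|_{L^\infty}$, applied to time differences of $g$, shows that
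\[
|\pa g(t,x)-\pa g(s,x)|\lesssim\min\big((\eta|t-s|)^{1/2},c_j2^{-j}\big),\qquad x\in A_j .
\]
The first commutator therefore contributes at most a multiple of $\sum_j\min(2^j\eta^{1/2},c_j)\|\pa w\|_{LE}$, which is acceptable.

For the second, writing out the kernel and integrating by parts in time gives
\[
\|[g,Q]y\|_{LE^*}+\|[g,Q]\pa_ty\|_{LE^*}\lesssim\eta\|y\|_{LE}.
\]
This handles the terms with a time derivative. Let $Y=(1+\pa_t)^{-1}$ and $w_1=Yw$. Since $\nabla^2w=(1+\pa_t)\nabla^2w_1$, the remaining terms are $O(\eta\|\nabla^2w_1\|_{LE})$. Now
\[
g^{ij}\pa_i\pa_jw_1=Y(g^{ij}\pa_i\pa_jw)+Y(\pa_tg^{ij}\,\pa_i\pa_jw_1),
\]
and $g^{ij}\pa_i\pa_jw=-\Box_gw+\pa_tz_1+z_2$ with $|z_1|+|z_2|\lesssim|\pa w|$. Both $Y$ and $Y\pa_t$ are bounded on $LE$. Interior elliptic estimates on unit balls thus give
\[
\|\nabla^2w_1\|_{LE}\lesssim\|\Box_gw\|_{LE}+\|\pa w\|_{LE}+\eta\|\nabla^2w_1\|_{LE}.
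\]
Absorbing the last term proves \eqref{commQ}.
\end{proof}

\begin{proposition}\label{observe}
Suppose that Assumption~\ref{GCC} holds. Let $K$ be compact and let $U\supset K$ be bounded and open; both may be empty. If $\eta_K(g)$ is sufficiently small, then for all $u\in\C$,
\[
\|u\|_X\lesssim\|\pa u(T)\|_{L^2}+\|\Box_gu\|_{LE^*}+\|a\pa_tu\|_{LE^*}+\|\pa u\|_U+\|u\|_U .
\]
The constants may depend on $K$ and $U$.
\end{proposition}

\begin{proof}
By \eqref{k} and Lemma~\ref{flow}, the operator $\Box_g+Aa\pa_t$ satisfies Assumption~\ref{NDC} for a large constant $A$, with a larger $R_0$. Theorem~\ref{main}(i) for this operator gives, for some fixed $\rho$,
\[
\|u\|_X\lesssim\|u\|_{B_\rho}+\|\Box_gu\|_{LE^*}+\|a\pa_tu\|_{LE^*}.
\]
Choose $\phi_1,\phi_2\in C_c^\infty(U)$ with values in $[0,1]$, so that $\phi_1=1$ near $K$ and $\phi_2=1$ near $\supp\phi_1$. The metric $g_1=\phi_1m+(1-\phi_1)g$ satisfies \eqref{ell} and \eqref{AF} with comparable constants, and $\eta(g_1)\le\eta_K(g)$. The function $w=(1-\phi_2)u$ satisfies
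\[
\Box_{g_1}w=(1-\phi_2)\Box_gu-[\Box_g,\phi_2]u .
\]
Apply Lemma~\ref{bounded} to $g_1$ and $w$ with $\theta$ small, and use $\|u\|_{B_\rho}\le\|w\|_{B_\rho}+\|u\|_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
As in \cite{KM}, we treat the damping as a source. By \eqref{AF} and Cauchy--Schwarz, $\|a\pa_tu\|_{LE^*}\lesssim(\sum c_j)^{1/2}\D$. For a forward solution, Proposition~\ref{observe} with $K=U=\emptyset$ gives $N\lesssim\D+F$. On the other hand, \eqref{D} gives $\D^2\lesssim\eta(g)N^2+FN$. Thus $N\lesssim F$ for small $\eta(g)$, and Lemma~\ref{reduce} applies.
\end{proof}

\subsection{Strong Damping}
We now prove Theorem~\ref{main}(iii), so $a=\gamma a_0$. Enlarge $R_0$ so that $\supp a_0\subset B_{R_0/8}$; the same $R_0$ then serves for all $\gamma$. Choose $\phi\in C_c^\infty(\{a_0>0\})$ with $0\le\phi\le1$ and $\phi=1$ on an open set $U\supset K$. Let $\Gamma=\supp\phi$.

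In this subsection, implicit constants are independent of $\gamma$. The notation $o(\cdot)$ refers to $\gamma\to\infty$, uniformly in $u$, $T$ and $g$. For a forward solution set
\[
M=\D+\gamma^{-1/2}N+\gamma F,\qquad Z=\|\pa u\|_U+\|u\|_U .
\]

\begin{lemma}\label{key}
If $\eta_K(g)\le\gamma^{-2}$, then $Z=o(M)$.
\end{lemma}

Assume this for the moment. By \eqref{D},
\[
\D^2\lesssim Z^2+\gamma^{-2}N^2+FN=o(M^2).
\]
Proposition~\ref{observe}, applied to the pair $(g,a_0)$, gives $N\lesssim\gamma^{1/2}\D+Z+F$, so $\gamma^{-1/2}N=o(M)$ as well. Hence $M\le2\gamma F$ for large $\gamma$. Then $N\le2\gamma^{3/2}F$, and (iii) follows from Lemma~\ref{reduce}.

\begin{proof}[Proof of Lemma~\ref{key}]
The dissipation makes $u$ small on $\Gamma$ except at very low time frequencies. At those frequencies we use an elliptic estimate in which the damping term has a favorable sign. We fix a radius $R\ge2R_0$, to be chosen independently of $\gamma$. The $o(\cdot)$ terms may depend on $R$, but the constants in $\lesssim$ do not, unless so marked.

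\emph{Step 1: A time average.} Let $\lambda=\gamma^{-1/3}$, $Q=(1+\lambda^{-1}\pa_t)^{-2}$ and $v=Qu$. Thus $Q$ is convolution with the probability density $\lambda^2te^{-\lambda t}\1_{t>0}$. In particular $v\in\C$, $\|v\|_X\le N$ and $\|\pa v\|_{L^\infty L^2}\le\D$. Since $a_0\gtrsim1$ on $\Gamma$, we have $\|\pa_tu\|_\Gamma\lesssim\gamma^{-1/2}\D$. Consequently
\begin{equation}\label{uv}
\begin{gathered}
\|u-v\|_\Gamma\le2\lambda^{-1}\|\pa_tu\|_\Gamma\lesssim\gamma^{-1/6}M,\\
\|\pa_t^2v\|_{B_{2R}}\le4\lambda^2\|u\|_{B_{2R}}\lesssim_R\gamma^{-1/6}M .
\end{gathered}
\end{equation}
The damping commutes with $Q$, so $Pv=Qf-\pa_\alpha G^\alpha$ with $G^\alpha=[g^{\alpha\beta},Q]\pa_\beta u$. From the kernel of $Q$,
\begin{equation}\label{G}
\|\1_{K^c}G\|_{LE^*}+\|\1_{K^c}G(T)\|_{L^2}\lesssim\lambda^{-1}\eta_K(g)N\le\gamma^{-7/6}M .
\end{equation}
Let $W=\|v\|_{LE}$ and $M_1=M+W$. Lemma~\ref{dual}, applied to $\Box_g$, gives
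\begin{equation}\label{W}
W\lesssim\|v\|_{B_{2R_0}}+o(M).
\end{equation}
On the half-line $(-\infty,T]$ one has $\|y'\|_{L^2}^2\le2\|y\|_{L^2}\|y''\|_{L^2}$ and $|y(T)|^2\le2\|y\|_{L^2}\|y'\|_{L^2}$. Together with \eqref{uv}, these give
\begin{equation}\label{littleo}
\|\pa_tv\|_{B_{2R}}+\|v(T)\|_{L^2(B_{2R})}+\|\pa_tu\|_\Gamma+\|u(T)\|_{L^2(\Gamma)}=o(M_1).
\end{equation}

\emph{Step 2: The elliptic estimate.} For $w\in\C$ and a weight $\beta(x)$, integration by parts yields
\begin{align*}
\iint\beta\,g^{\alpha\nu}\pa_\alpha w\,\pa_\nu w+\frac12\int_{t=T}a\beta w^2={}&\iint\beta w\,Pw+\frac12\iint\pa_\alpha(g^{\alpha j}\pa_j\beta)w^2\\
&+\int_{t=T}\Big(\beta w\,g^{0\nu}\pa_\nu w-\frac12g^{0j}\pa_j\beta\,w^2\Big).
\end{align*}
Let $\psi=\chi_{<R}^2$, and add the identities for $(\beta,w)=(\phi,u)$ and $(\beta,w)=(\psi-\phi,v)$. Both weights are nonnegative, so the terms containing $a$ can be dropped. The other terms at $t=T$ are $o(M_1^2)$ by \eqref{littleo}.

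The terms containing $f$ are $O_R(FN)=o(M^2)$. In the term containing $\pa_\alpha G^\alpha$ we integrate by parts. Since $\psi-\phi$ vanishes near $K$, \eqref{G} bounds the result by $C_R\gamma^{-7/6}MN=o(M^2)$. The zero order terms add up to
\[
\frac12\iint\pa_\alpha(g^{\alpha j}\pa_j\phi)(u^2-v^2)+\frac12\iint\pa_\alpha(g^{\alpha j}\pa_j\psi)v^2=o(M_1^2)+O(R^{-1}W^2),
\]
by \eqref{uv}. Finally, $g^{\alpha\nu}\pa_\alpha w\,\pa_\nu w\ge\frac{c_*}2|\nabla w|^2-C(\pa_tw)^2$. Using \eqref{littleo} once more, we conclude that
\begin{equation}\label{J}
J^2:=\iint\phi|\nabla u|^2+(\psi-\phi)|\nabla v|^2\lesssim R^{-1}W^2+o(M_1^2).
\end{equation}

\emph{Step 3: Conclusion.} The function $y=\chi_{<R}v+\phi(u-v)$ satisfies
\[
\nabla y=\phi\nabla u+(\chi_{<R}-\phi)\nabla v+v\nabla\chi_{<R}+(u-v)\nabla\phi ,
\]
and $(\chi_{<R}-\phi)^2\le\psi-\phi$. By Hardy's inequality for $y$ and \eqref{uv},
\[
\|v\|_{B_{2R_0}}\lesssim J+R^{-1/2}W+o(M).
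\]
Combining this with \eqref{W} and \eqref{J} gives $W\le CR^{-1/2}W+o(M+W)$. Fix $R$ so that $CR^{-1/2}\le\frac12$. Then $W=o(M)$, and hence $J=o(M)$. Since $Z\lesssim J+\|\pa_tu\|_\Gamma+W+\|u-v\|_\Gamma$, the lemma follows.
\end{proof}

\subsection{Stabilization of an Arbitrary Metric}
We now prove Theorem~\ref{main}(iv), so $a=\gamma\la x\ra^{-1}\chi_{<R}$. Here the structure constants refer to $\Box_g$, and implicit constants are independent of $\gamma\ge1$ and $R$. Let $u\in\C$ be arbitrary, and set $f=Pu$, $F=\|f\|_{LE^*}$ and $n=\|\pa u\|_{LE}$. By Lemma~\ref{reduce}, applied to $P$ with its own structure constants, it is enough to prove $n\lesssim_{\gamma,R}F$.

The main step is an analogue of Morrey's Dirichlet growth estimate.

\begin{lemma}\label{morrey}
For $R$ large and $1\le\rho\le R$,
\[
\rho^{-1}\|\pa u\|_{B_\rho}^2\lesssim\frac\rho R\,n^2+\gamma^{-1}\D^2+RF^2 .
\]
\end{lemma}

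\begin{proof}
The time derivative is controlled directly, since $\|\pa_tu\|^2_{B_r}\lesssim r\gamma^{-1}\D^2$ for $1\le r\le R$. For such $r$, let
\[
I(r)=\int_0^T\!\!\int_{B_r}g^{ij}\pa_iu\,\pa_ju,\qquad\bar u(t)=\frac{\int_{B_r}au\,dx}{\int_{B_r}a\,dx},\qquad z=u-\bar u .
\]
Because $\int_{B_r}az\,dx=0$, we have $\int_{B_r}az\,\pa_tu\,dx=\frac12\frac d{dt}\int_{B_r}az^2dx$. Multiplying the equation by $z$ therefore gives, with $S_r=\pa B_r$,
\begin{equation}\label{ball}
\iint_{B_r}g^{\alpha\beta}\pa_\alpha z\,\pa_\beta u+\int_{B_r,\,t=T}\Big(\frac a2z^2-z\,g^{0\beta}\pa_\beta u\Big)=\iint_{S_r}z\,\frac{x_j}rg^{j\beta}\pa_\beta u+\iint_{B_r}fz .
\end{equation}
The map $u\mapsto\bar u$ is bounded on $L^2(B_r)$, uniformly in $r$. Hence $\|\pa_tz\|_{B_r}\lesssim\|\pa_tu\|_{B_r}$, and $\|z\|_{B_r}\lesssim rI^{1/2}$ by Poincar\'e's inequality. Also $a\gtrsim\gamma/r$ on $B_r$. It follows that the left side of \eqref{ball} is at least $0.99\,I-Cr\gamma^{-1}\D^2$. The last term in \eqref{ball} is at most $0.01\,I+Cr^2F^2$.

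It remains to estimate the integral over $S_r$. Let $u_0(t,s)$ be the mean of $u$ over $S_s$, and let $\alpha(s)=\int_{B_s}a\,dx$. Then
\[
u_0(t,r)-\bar u(t)=\int_0^r\pa_su_0(t,s)\frac{\alpha(s)}{\alpha(r)}\,ds,\qquad\frac{\alpha(s)}{\alpha(r)}\le\frac{s^2}{r^2},
\]
where the inequality holds because $s/\la s\ra$ is increasing. Let $\lambda(s)\ge c_*$ be the infimum of the least eigenvalue of $(g^{ij})$ over $\R\times S_s$, so that $\lambda(s)\to1$ as $s\to\infty$. By Cauchy--Schwarz,
\[
\|u_0-\bar u\|_{S_r}^2\le r^2I\int_0^r\frac{s^2\,ds}{\lambda(s)r^4}=\frac{1+o(1)}3\,rI ,
\]
where $o(1)$ now refers to $r\to\infty$ and depends only on the structure constants. On the sphere we have $\|u-u_0\|^2_{S_r}\le\frac{r^2}2\|\nabla_{\mathrm{tan}}u\|^2_{S_r}$, and $u-u_0$ is orthogonal to $u_0-\bar u$. Therefore
\[
\|z\|_{S_r}\|\pa_ru\|_{S_r}\le\frac{\|z\|_{S_r}^2}{\sqrt2\,r}+\frac r{2\sqrt2}\|\pa_ru\|_{S_r}^2\le\frac{1+o(1)}{3\sqrt2}\,I+\frac r{2\sqrt2}\|\nabla u\|^2_{S_r}.
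\]
On $S_r$ we have $g=m+o(1)$. So there is $R_1$, depending only on the structure constants, such that for $r\ge R_1$ the integral over $S_r$ in \eqref{ball} is at most
\[
0.25\,I+0.36\,rI'+Cr\|\pa_tu\|^2_{S_r}.
\]
Altogether,
\[
2I\le rI'+C\big(r\gamma^{-1}\D^2+r\|\pa_tu\|^2_{S_r}+r^2F^2\big),\qquad R_1\le r\le R .
\]
Divide by $r^3$ and integrate from $\rho\ge R_1$ to $R$ to get
\[
\rho^{-2}I(\rho)\lesssim R^{-2}I(R)+\rho^{-1}\gamma^{-1}\D^2+F^2\log(R/\rho).
\]
Since $I(R)\lesssim Rn^2$, this proves the lemma for $\rho\ge R_1$. The case $\rho<R_1$ follows from the case $\rho=R_1$.
\end{proof}

By \eqref{D}, \eqref{AF} and Lemma~\ref{morrey},
\[
\D^2\lesssim\sum_jc_j2^{-j}\|\pa u\|^2_{A_j}+Fn\lesssim\bar c(R)n^2+\gamma^{-1}\D^2+RF^2+Fn .
\]
For $\gamma\ge\gamma_0$ we can absorb the second term on the right, obtaining
\begin{equation}\label{D4}
\D^2\lesssim\bar c(R)n^2+RF^2+Fn .
\end{equation}

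Next, differentiating the equation gives
\[
\Box_g\pa_\nu u=\pa_\alpha\big(\pa_\nu g^{\alpha\beta}\pa_\beta u\big)+\pa_\nu(f-a\pa_tu).
\]
Let $\rho=\theta R\ge R_0$, with $\theta\le\frac14$. Lemma~\ref{dual}, applied to $\Box_g$ and $w=\pa_\nu u$, yields
\[
\|\1_{|x|>\rho}\pa u\|_{LE}\lesssim\rho^{-1/2}\|\pa u\|_{B_{2\rho}}+\bar c(\rho)n+F+C_\theta\gamma^{1/2}\D .
\]
Lemma~\ref{morrey} controls the first term on the right, as well as $\|\1_{|x|\le\rho}\pa u\|_{LE}$. With \eqref{D4}, this gives
\[
n^2\lesssim\big(\theta+\bar c(\theta R)^2+C_\theta\gamma\,\bar c(R)\big)n^2+C_\theta\gamma\,(RF^2+Fn).
\]
Fix $\theta$ small, and then take $R$ large depending on $\gamma$. We obtain $n\lesssim_{\gamma,R}F$, which completes the proof of Theorem~\ref{main}.

\section{Counterexamples}

\subsection{A Ray with No Net Damping}
Colombini and Rauch \cite{CR} used amplifying periodic rays to produce energy growth. To prove Theorem~\ref{counter}(a), we balance such a ray against the damping.

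Let $(\varrho,\varphi,x_3)$ be cylindrical coordinates and $0<\kappa<1$. Choose a smooth function $c(t,x)>0$, $2\pi$-periodic in $t$ and equal to $1$ outside $B_2$, such that
\[
c=\varrho\big(1-\kappa\sin(\varphi-t)\big)\quad\text{near the circle }\{\varrho=1,\ x_3=0\}.
\]
Let $P=\pa_t^2-\nabla\cdot c^2\nabla+\kappa\chi_{<2}\,\pa_t$. Rays are straight outside $B_2$, and $a=\kappa$ on $B_2$, so Assumption~\ref{GCC} holds. Near the circle,
\[
b=c|\xi|=\big(1-\kappa\sin(\varphi-t)\big)\big(\varrho^2\xi_\varrho^2+\xi_\varphi^2+\varrho^2\xi_3^2\big)^{1/2}.
\]
Hamilton's equations have the solution
\[
\varrho=1,\qquad\varphi=t,\qquad x_3=\xi_\varrho=\xi_3=0,\qquad\xi_\varphi=-\tau=e^{\kappa t}.
\]
Along this ray $k=a-V\log|\tau|=0$. By \eqref{beam}, the corresponding beams on $[0,T]$ have energy tending to $1$ at every time, and they remain in $B_2$. As $\lambda\to\infty$, the left side of \eqref{2pt} is eventually $\gtrsim T^{1/2}$, while the expression in parentheses is $O(1)$ uniformly in $T$. This proves Theorem~\ref{counter}(a).

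For the same metric, ILED holds with the damping $\gamma\chi_{<2}$ when $\gamma$ is large, by Theorem~\ref{main}(iii). It fails when $\gamma\le\kappa$, by Theorem~\ref{main}(i). So the lower bound on $\gamma$ in (iii) is needed.

\subsection{Instability Caused by Strong Damping}
Colombini, Petkov and Rauch \cite{CPR} transferred a parametric resonance from a bounded domain to $\R^3$ by means of a high potential barrier. In our proof of Theorem~\ref{counter}(b), the damping itself acts as the barrier.

Let $0\le a_0\in C_c^\infty(\R^3)$ be radial, with $\{a_0>0\}=\{1<|x|<2\}$. We work with functions of the form $x_1$ times a radial function. On such functions the Dirichlet Laplacian of $B_1$ has simple eigenvalues $\nu_l^2$, $l\ge1$, where $\nu_l$ runs through the positive roots of $\tan\nu=\nu$. Let $\psi_l$ be real normalized eigenfunctions, and put $\nu=\nu_1$.

No $\nu_l$ equals $n\nu$ with $n\ge2$. Otherwise $\Im(1+i\nu)^n=n\nu\Re(1+i\nu)^n$. This is a nontrivial polynomial equation for $\nu$, as the coefficient of $\nu^3$ shows. Then $\nu$ and $e^{2i\nu}=(1+i\nu)/(1-i\nu)$ would both be algebraic, contradicting the Hermite--Lindemann theorem.

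Take a radial function $0\le\phi\in C_c^\infty(\{|x|<1\})$, not identically zero, and set
\[
g_\epsilon^{\alpha\beta}=\Omega^2m^{\alpha\beta},\qquad\Omega=1+\epsilon\phi(x)\cos2\nu t .
\]
The rays are straight lines, so Assumptions~\ref{GCC} and~\ref{NDC} hold vacuously. Since $\Omega=1$ on $\supp a_0$, the equation for $w=\Omega u$ is
\begin{equation}\label{pot}
(\Box+\gamma a_0\pa_t+\mathcal V)w=0,\qquad\mathcal V=-\Box\Omega/\Omega=\epsilon h\cos2\nu t+O(\epsilon^2),
\end{equation}
where $h=4\nu^2\phi+\Delta\phi$. Integration by parts gives
\[
\kappa_0:=\int h\psi_1^2\,dx=2\int\phi\big(\nu^2\psi_1^2+|\nabla\psi_1|^2\big)dx>0 .
\]

For $\Re z>0$ let $\mathcal R_\gamma(z)=(z^2+\gamma a_0z-\Delta)^{-1}$. If $y=\mathcal R_\gamma(z)f$, then pairing the equation with $zy$ gives
\begin{equation}\label{res}
\Re z\,\big(|z|^2\|y\|_{L^2}^2+\|\nabla y\|_{L^2}^2\big)+\gamma|z|^2\int a_0|y|^2dx\le|z|\,\|f\|_{L^2}\|y\|_{L^2}.
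\end{equation}
Let $\mathcal H$ be the subspace of $L^2((\R/\frac{2\pi}\nu\mathbb Z)\times B_1)$ with the symmetry above. For $\Re s>0$, define $\K_{\gamma,\epsilon}(s)$ on $\mathcal H$ by multiplying by $\mathcal V$ and then applying $\1_{B_1}\mathcal R_\gamma(\epsilon s+in\nu)$ to the coefficient of $e^{in\nu t}$. By \eqref{res} and Rellich's theorem, this is a holomorphic family of compact operators.

Suppose that $I+\K_{\gamma,\epsilon}(s)$ has a nontrivial kernel. Omitting the factor $\1_{B_1}$ extends an element of the kernel to a time-periodic $H^1$ function $W\ne0$ on $\R^{1+3}$, and $w=e^{\epsilon st}W$ solves \eqref{pot}. Its energy is finite and grows exponentially. It remains to find such an $s$, which we do by taking two limits.

First let $\gamma\to\infty$ with $\epsilon$ fixed. Suppose that $f_\gamma\rightharpoonup f$ in $L^2(B_1)$ and $z_\gamma\to z$. By \eqref{res}, the functions $\mathcal R_\gamma(z_\gamma)f_\gamma$ are bounded in $H^1$, and every weak limit vanishes on $\{1<|x|<2\}$. Its restriction to $B_1$ is therefore the solution in $H_0^1$ of $(z^2-\Delta)y=f$. By Rellich's theorem, $\1_{B_1}\mathcal R_\gamma(z)\1_{B_1}$ converges in norm to the Dirichlet resolvent, locally uniformly in $z$. Large $|n|$ are controlled by the bound $\|\mathcal R_\gamma(z)\|\le(|z|\Re z)^{-1}$. Hence $\K_{\gamma,\epsilon}(s)$ converges in norm, locally uniformly in $s$, to the operator $\K_{\infty,\epsilon}(s)$ defined using the Dirichlet resolvent.

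Next let $\epsilon\to0$. On $e^{in\nu t}\psi_l$, the Dirichlet resolvent multiplied by $\epsilon$ acts as the scalar
\[
\frac{\epsilon}{(\epsilon s+in\nu+i\nu_l)(\epsilon s+in\nu-i\nu_l)} .
\]
This is $O((|n|+\nu_l)^{-1})$, locally uniformly in $s$. It tends to zero unless $l=1$ and $n=\pm1$, in which case it tends to $\pm(2i\nu s)^{-1}$. Let $\Pi_\pm$ be the orthogonal projections onto $e^{\pm i\nu t}\psi_1$. Then, in norm and locally uniformly in $s$,
\[
\K_{\infty,\epsilon}(s)\to\K_0(s)=\frac1{2i\nu s}(\Pi_+-\Pi_-)\,h\cos2\nu t .
\]
On its two-dimensional range, $\K_0(s)$ has the matrix
\[
\frac{\kappa_0}{4i\nu s}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Thus, in the right half-plane, $I+\K_0(s)$ fails to be invertible exactly at $s_0=\kappa_0/(4\nu)$.

For small $\epsilon$ and $\gamma\ge\gamma(\epsilon)$, the inverses $(I+\K_{\gamma,\epsilon}(s))^{-1}$ are uniformly bounded on the circle $|s-s_0|=s_0/2$. If they existed throughout the enclosed disc, the maximum principle would give the same bound at $s_0$. As $\K_{\gamma,\epsilon}(s_0)$ is close to $\K_0(s_0)$, the operator $I+\K_0(s_0)$ would then be invertible, a contradiction. By the Fredholm alternative, $I+\K_{\gamma,\epsilon}(s)$ has a nontrivial kernel for some $s$ in the disc. This proves Theorem~\ref{counter}(b).

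\begin{thebibliography}{99}

\bibitem{AT} N. Arsenault and M. Tohaneanu, \emph{Local energy decay for non-stationary damped wave operators}, arXiv:2606.20879.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992).

\bibitem{BR} J.-M. Bouclet and J. Royer, \emph{Local energy decay for the damped wave equation}, J. Funct. Anal. 266 (2014).

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier 28 (1978).

\bibitem{CPR} F. Colombini, V. Petkov and J. Rauch, \emph{Exponential growth for the wave equation with compact time-periodic positive potential}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{CR} F. Colombini and J. Rauch, \emph{Smooth localized parametric resonance for wave equations}, J. Reine Angew. Math. 616 (2008).

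\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010.

\bibitem{Kl} P. Kleinhenz, \emph{Sharp conditions for exponential and non-exponential uniform stabilization of the time-dependent damped wave equation}, arXiv:2309.15005.

\bibitem{KM} P. Kleinhenz and M. McNulty, \emph{Integrated local energy decay for waves with time-dependent damping}, arXiv:2510.00179.

\bibitem{Kof} C. Kofroth, \emph{Integrated local energy decay for the damped wave equation on stationary space-times}, SIAM J. Math. Anal. 55 (2023); arXiv:2204.11339.

\bibitem{Leb} G. Lebeau, \emph{\'Equation des ondes amorties}, Algebraic and Geometric Methods in Mathematical Physics, Kluwer, 1996.

\bibitem{MST} J. Metcalfe, J. Sterbenz and D. Tataru, \emph{Local energy decay for scalar fields on time dependent non-trapping backgrounds}, Amer. J. Math. 142 (2020); arXiv:1703.08064.

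\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012).

\bibitem{Mor} C. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968).

\bibitem{Ral} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, Studies in Partial Differential Equations, MAA Stud. Math. 23, 1982.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. 24 (1974).

\bibitem{Sb} J. Sbierski, \emph{Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes}, Anal. PDE 8 (2015).

\bibitem{Tay} M. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\end{thebibliography}
\end{document}
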